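\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\unif}{\stackrel{\scriptscriptstyle ?}{=}}
\newcommand{\Pos}{\mathit{pos}}
\newcommand{\hgt}{\mathit{ht}}
\newcommand{\abs}{\mathit{abs}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\proofcase}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[One argument is too few, three occurrences are enough]{One argument is too few, three occurrences are enough: Deciding Second-order Ground Unification}
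\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Second-order ground unification} (SOGU) is second-order unification with a single function variable and no first-order variables. Cerna and Parsert showed that it is undecidable modulo associativity. They left the empty theory open and asked how much undecidability depends on first-order variables. We prove two theorems. First, SOGU is \emph{decidable} when the function variable is unary, with no restriction on its occurrences or their nesting. The same problem with first-order variables is known to be undecidable, so here they cannot be dispensed with. Second, for unrestricted arity, SOGU is \emph{undecidable} already for one equation $F(\overline{s})\unif f(F(\overline{u}),F(\overline{v}))$ with ground arguments. Three is therefore the exact number of variable occurrences at which second-order unification becomes undecidable.
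\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A second-order unification problem is a finite set of equations between terms in which unknowns may stand for functions. Huet~\cite{Huet73} showed that unification is undecidable at order three, and Goldfarb~\cite{Goldfarb81} did so at order two. Much of the later work asks which features of a problem are responsible for this.

Unification is decidable over monadic signatures~\cite{Farmer88}, when no function variable is repeated~\cite{Dowek}, and when the solutions may use their arguments only a bounded number of times~\cite{SS04,Jez14}. Levy~\cite{Levy98} treats a single variable with two occurrences. On the other side, Farmer~\cite{Farmer91} proved that a binary symbol and a fixed number of unary function variables suffice for undecidability. Further undecidable cases are:
\begin{itemize}
\item one function variable together with first-order variables~\cite{GJV98}, even if the function variable is unary~\cite{LV00};
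\item two function variables with five occurrences, and no first-order variables~\cite{LV00};
\item a fixed total number of variable occurrences~\cite{Veanes00}.
\end{itemize}
Cerna and Parsert~\cite{CP26}, motivated by function synthesis, isolated the fragment SOGU, which has one function variable and no other unknowns. They reduced Hilbert's tenth problem to SOGU modulo an associative symbol and left the problem without associativity open. Their motivation leads to the following question:
\begin{quote}
When can a single function variable encode computation without the help of first-order variables or of an equational theory?
\end{quote}
The obstacle is that the known reductions use additional variables to name the parts of a solution. In SOGU, every occurrence of the unknown stands for the whole solution, and an equation can only compare that solution with shifted instances of itself. We analyse this self-similarity and obtain the following results.
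\begin{itemize}
\item SOGU with a unary function variable is decidable (Theorem~\ref{thm:unary}). In view of~\cite{LV00}, this is a fragment whose undecidability is due precisely to first-order variables.
\item SOGU is undecidable for a single equation with three occurrences of the variable and no nesting (Theorem~\ref{thm:three}). This is optimal, since problems with two variable occurrences are decidable.
\end{itemize}
We also observe that, modulo associativity, two occurrences of a ternary variable are enough (Proposition~\ref{prop:assoc}). The reduction of~\cite{CP26} needs arity nine.

Two examples show why the arity matters. The solutions of
\[
F(f(a,a))\unif f(F(a),F(a))
\]
are the functions $\lambda x.t$ in which $t$ is a complete binary tree with all leaves $x$. Such a solution stores only its height. Unary problems can have far less regular solutions (Example~\ref{ex:sides}), but we show that large irregular solutions are never needed. Now consider
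\[
F(f(a,b),f(b,a))\unif f(F(a,b),F(b,a)).
\]
Its solutions $\lambda x,y.t$ are again complete binary trees, but now the leaves carry labels. The bodies $x$, $f(x,y)$, $f(f(x,y),f(y,x))$, \dots\ are solutions. Addressing nodes by binary words, the equation relates the leaf at $iw$ to the leaf at $wj$ for all bits $i,j$. Passing from $iw$ to $wj$ is one step of a queue. With enough arguments, the \emph{addresses} of the leaves can thus serve as the memory of a machine, and the labels as an invariant of its run.

The graph with edges $iw\to wj$ is a de Bruijn graph. Van Gool and Marti~\cite{GM23} connected these graphs with modal unification. Bartholdi and Salo~\cite{BS} proved undecidability of a seeded tiling problem on the closely related lamplighter group. We use no result of these two papers.

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:periodic} treats periodic solutions of unary problems and shows that nesting forces large solutions to be periodic (Lemma~\ref{lem:nested}).
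\item Section~\ref{sec:labels} describes the large solutions of an equation without nesting (Lemma~\ref{lem:flat}).
\item Section~\ref{sec:decidable} combines these results into a decision procedure.
\item Section~\ref{sec:undecidable} contains the reduction. It does not depend on Sections~\ref{sec:labels} and~\ref{sec:decidable}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Positions in terms are words of argument indices. We write $\Pos(t)$ for the set of positions of $t$, $t|_q$ for the subterm at $q$, $|t|$ for the number of symbols, and $\hgt(t)$ for the greatest length of a position. A term is \emph{ground} if it has no variables of any order. A term \emph{contains} each of its subterms.

An \emph{$n$-SOGU problem} $\U$ is a finite set of equations between terms built from function symbols, constants, and one variable $F$ of arity $n\geq1$. A \emph{solution} is a first-order term $t$ over the variables $x_1,\dots,x_n$ such that $\{F\mapsto\lambda x_1\dots x_n.t\}$ unifies $\U$. We write $t[s_1,\dots,s_n]$ for the result of substituting $s_i$ for $x_i$. In a solution, all maximal subterms headed by a symbol foreign to $\U$ can be replaced by one constant of $\U$. We may therefore assume that the signature is finite.

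We use the decidability of bounded second-order unification in the following form.

\begin{theorem}[Schmidt-Schau\ss~\cite{SS04}]\label{thm:bounded}
Given a $1$-SOGU problem and a number $K$, it is decidable whether the problem has a solution with at most $K$ occurrences of the variable $x$.
\end{theorem}

A \emph{pattern} is a first-order term that contains $x$ and no other variable. For a pattern $\alpha$, the map $s\mapsto\alpha[s]$ is injective. Patterns form a monoid under $\alpha\beta=\alpha[\beta]$, with unit $x$. The following is a standard application of Levi's criterion.

\begin{lemma}\label{lem:free}
The monoid of patterns is free.
\end{lemma}
\begin{proof}
By induction on size, every pattern is a product of irreducible ones. Suppose that $\alpha\beta=\gamma\delta$ with $|\delta|\le|\beta|$. Each $x$ of this term lies in a substituted copy of $\delta$, and that copy lies within a substituted copy of $\beta$. Hence $\beta=\eta\delta$ and $\gamma=\alpha\eta$ for a pattern $\eta$. Uniqueness of the factorization follows.
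\end{proof}

We may thus treat patterns as words~\cite{Lothaire}. Two commuting patterns are powers of one primitive pattern. If a power of $\alpha$ and a power of $\beta$ share a prefix as long as $\alpha\beta$, then $\alpha$ and $\beta$ commute.

For ground terms $u$ and $W$, let $\abs_u(W)$ be the result of replacing every occurrence of $u$ in $W$ by $x$. If $W$ contains $u$ and the pattern $\mu$ does not, then
\begin{equation}\label{eq:abs}
\abs_u(\mu[W])=\mu\,\abs_u(W).
\end{equation}

In Sections~\ref{sec:periodic}--\ref{sec:decidable} we fix a $1$-SOGU problem $\U$. A number is \emph{bounded} if it is at most a quantity computable from $\U$, and a word is \emph{short} if its length is bounded. A statement holds for \emph{large} $t$ if it holds whenever $|t|$ exceeds a suitable bounded number.

\section{Periodic Solutions and Nesting}\label{sec:periodic}

Solutions without $x$ are covered by Theorem~\ref{thm:bounded}, so we look for solutions that are patterns. By injectivity, $F(s)\unif F(u)$ can then be replaced by $s\unif u$. Equations between terms headed by function symbols are decomposed as usual. Unless a clash occurs, we reach a set of \emph{simple} equations
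\begin{equation}\label{eq:simple}
F(s)\unif C[F(u_1),\dots,F(u_r)],
\end{equation}
where $C$ is an $F$-free context, headed by a function symbol or constant, with holes at positions $p_1,\dots,p_r$. The arguments $s,u_i$ may contain $F$. If $r=0$, every solution has size at most $|C|$.

\begin{lemma}\label{lem:loop}
Let $t$ be a pattern, $s$ and $u$ ground terms, and $p$ a non-empty position with $t[s]|_p=t[u]$.
\begin{enumerate}
\item We have $t|_y=x$ for a prefix $y$ of $p^\omega$, and $u$ is a proper subterm of $s$.
\item Suppose that $p\in\Pos(t)$ and that $t$ does not contain $u$. Let $\tau=\abs_u(s)$. Then $t=t|_p\,\tau$, and $t=\alpha\tau^n$ for some $n\ge1$ and some subterm $\alpha$ of $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $y$ be the longest prefix of $p^\omega$ in $\Pos(t)$. Then $py$ is a longer prefix of $p^\omega$ that lies in $\Pos(t[s])$. This forces $t|_y=x$. Hence $t[s]|_y=s$ and $t[s]|_{py}=u$.

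(2) Applying \eqref{eq:abs} to $t[u]=t|_p[s]$ gives $t=t|_p\,\tau$. Therefore $t|_{p^j}=t|_{p^{j+1}}\tau$ whenever $p^{j+1}\in\Pos(t)$. Let $n$ be maximal with $p^n\in\Pos(t)$ and put $\alpha=t|_{p^n}$. Then $t=\alpha\tau^n$ and $\alpha=(\alpha\tau)|_p$. By (1), $\alpha$ has $x$ at a proper prefix of $p$, so $(\alpha\tau)|_p$ is a subterm of $\tau$.
\end{proof}

Candidates of this periodic form can be tested for all exponents at once.

\begin{lemma}\label{lem:family}
Given $\U$ and patterns $\alpha$ and $\tau\neq x$, one can compute $n_0$ such that $\alpha\tau^n$ solves $\U$ either for all $n\ge n_0$ or for no $n\geq n_0$.
\end{lemma}
\begin{proof}
We use induction on the nesting depth of $F$. Problems without $F$ are trivial, so consider a simple equation~\eqref{eq:simple}. Put $t_n=\alpha\tau^n$, and let $T=\alpha\tau^\omega$ be the regular infinite tree to which these terms converge. The term $t_n$ arises from $T$ by cutting each infinite branch at a depth of at least $n$ and placing $x$ there.

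If $T\ne C[T,\dots,T]$, which is decidable, the equation fails for all sufficiently large $n$. Otherwise, for such $n$, it is the conjunction of the conditions $t_n|_p[\hat s]=t_n[\hat u]$. Here $p$ ranges over the holes, $u$ is the corresponding argument, and the hat denotes the value under $F\mapsto\lambda x.t_n$.

Suppose that such a condition holds, and let $q$ be a position of $x$ in $t_n|_p$. Since $T|_p=T$, we have $T|_q=\tau^\omega$, and $q$ is comparable with a position of $x$ in $t_n$. It is not below such a position, because $\hat u$ is a proper subterm of $\hat s$. Thus $t_n|_q[\hat u]=\hat s$. The pattern $t_n|_q$ arises from $\hat s$ by abstracting exactly those occurrences of $\hat u$ that lie on infinite branches of $\tau^\omega$, so it does not depend on $q$. Consequently, the condition holds if and only if there is a pattern $\mu$ with
\[
t_n=t_n|_p\,\mu\qquad\text{and}\qquad \hat s=\mu[\hat u].
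\]
Now $t_n|_p=\beta\tau^{n-|p|}$, where $\beta=(\alpha\tau^{|p|})|_p$. By Lemma~\ref{lem:free}, beyond a computable threshold neither the existence nor the value of the cofactor $\mu$ depends on $n$. So the equation eventually fails, or it is eventually equivalent to fixed equations $s\unif\mu_i[u_i]$. These have smaller nesting depth.
\end{proof}

\begin{lemma}\label{lem:nested}
Suppose that $F$ occurs in the argument $s$ of \eqref{eq:simple}. Then every solution $t$ has a bounded number of occurrences of $x$, or is of the form $\alpha\tau^n$ with $\alpha$ and $\tau\ne x$ of bounded size.
\end{lemma}
\begin{proof}
Let $D$ be the greatest depth of $x$ in $t$. A bound on $D$ bounds the number of occurrences of $x$. We may thus assume that $D>|C|$, so that a deepest $x$ lies below a hole $p$. With notation as above, $t|_p[\hat s]=t[\hat u]$. Since $\hgt(\hat s)\ge\hgt(t)$, the left side has height at least $D-|p|+\hgt(t)$. If $u$ is ground, this gives $D\le|p|+|u|$ and we are done.

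Otherwise $|\hat u|\ge|t|$, so $t$ does not contain $\hat u$. Lemma~\ref{lem:loop} gives $t=t|_p\,\tau=\alpha\tau^n$ with $\alpha$ a subterm of $\tau$. By the choice of $p$, the greatest depth of $x$ in $\tau$ is $|p|$. Hence $D\le(n+1)|p|$, and we may assume that $n>3|C|$.

It remains to bound the maximal ground subterms $\gamma$ of $\tau$. Let $y$ be a shortest position with $t|_y=\gamma$. Then $|y|\le2|p|$. Suppose that $y=p_iy'$. Then $y'\in\Pos(t)$ and $\gamma=t|_{y'}[\hat u_i]$. If $t|_{y'}$ is ground, this contradicts the choice of $y$. If not, $t|_{y'}$ contains a copy of $\tau$ and is larger than $\gamma$. So $y$ extends no hole. Nor is it a prefix of a hole, since $|\gamma|<|t|$. Hence $\gamma$ is a subterm of $C$.
\end{proof}

\section{Tiles and Labels}\label{sec:labels}

In this section we fix a simple equation \eqref{eq:simple} with $r\ge1$ and \emph{ground} arguments, and a large pattern $t$ that solves it. Put $S=t[s]$ and $P=\{p_1,\dots,p_r\}$. For all $q\in\Pos(t)$,
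\begin{equation}\label{eq:step}
S|_q=t|_q[s]\qquad\text{and}\qquad S|_{p_iq}=t|_q[u_i].
\end{equation}
It helps to read the passage from $q$ to $p_iq$ as a step in time, during which some occurrences of $s$ are rewritten to the smaller term $u_i$. The difficulty is that $t$ may contain $s$ as a ground subterm, in which case the rewriting is postponed.

\begin{example}\label{ex:sides}
Let $s=g(a,a,a)$. The equation $F(s)\unif g(F(a),F(a),s)$ has the solutions
\[
g\bigl(g(x,x,a),g(x,x,a),x\bigr)\qquad\text{and}\qquad g\bigl(g(x,x,x),g(x,x,x),s\bigr).
\]
In the first, the third argument is rewritten from $s$ to $a$ at once. In the second, this happens one step later. In larger solutions the delay can vary from position to position.
\end{example}

\begin{definition}[Spine]
The \emph{spine} $\Pi$ is the set of prefixes of words in $P^*$. A \emph{branch} is an element of $P^\omega$. A \emph{side position} is a word $qd\notin\Pi$, where $q\in\Pi$ and $d$ is an argument index.
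\end{definition}

\begin{observation}\label{obs:size}
Let $B=|C|+|s|$.
\begin{enumerate}
\item If $S|_q$ has size at least $|s|$, then $q\in\Pos(t)$.
\item Every short $q\in\Pi$ lies in $\Pos(t)$, and $t|_q$ is large.
\item Every subterm of $S$ at a side position has size at most $B$.
\end{enumerate}
\end{observation}
\begin{proof}
Item (1) is clear. By (1) and \eqref{eq:step}, if $t|_q$ is larger than $s$, then $p_iq\in\Pos(t)$, and $t|_{p_iq}$ is smaller than $t|_q$ by a factor of at most $|s|$. This gives (2). For (3), use induction on the side position $z$. If $z$ has no prefix in $P$, then $S|_z$ is a subterm of $C$. If $z=p_iz'$, then $S|_z=t[u_i]|_{z'}$ is a subterm of $u_i$ or is no larger than $S|_{z'}$.
\end{proof}

\begin{definition}[Tiles]
The \emph{$i$-th tile} is $\tau_i=\abs_{u_i}(s)$. An \emph{$i$-tile tree} is $x$, or is obtained by replacing the occurrences of $x$ in $\tau_i$ by $i$-tile trees, independently of each other. For a ground term $W$, let $N_i(W)$ be the result of normalizing its immediate subterms with the rule $s\to u_i$.
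\end{definition}

This rule is terminating and confluent. If $\theta$ is an $i$-tile tree, the only occurrences of $u_i$ in $\theta[u_i]$ are the substituted ones. It follows that the terms with normal form $u_i$ are exactly the terms $\theta[u_i]$. The next lemma shows that $S$ is made of $i$-tiles, and that a finite automaton tracks the current place in a tile.

\begin{lemma}[Labels]\label{lem:labels}
For each $i$ there is a map $L_i$ from $\Pi$ to the subterms of $s$ that properly contain $u_i$, satisfying
\begin{equation}\label{eq:label}
L_i(qd)=\begin{cases}s&\text{if }L_i(q)|_d=u_i,\\ L_i(q)|_d&\text{otherwise,}\end{cases}
\end{equation}
and with the following properties for $q\in\Pi$.
\begin{enumerate}
\item If $S|_q$ properly contains $u_i$, then $L_i(q)=N_i(S|_q)$. If $S|_q=u_i$, then $L_i(q)=s$.
\item $L_i(p_iq)=L_i(q)$.
\item In $S$, every branch meets an occurrence of $u_i$. In $t$, it meets an occurrence of $x$ or of $u_i$.
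\item There are a proper prefix $y_i$ of $p_i$ and an $i$-tile tree $\theta$ with $S|_{y_i}=\theta[u_i]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:loop}, $t$ has $x$ at a position $p_i^jy_i$, where $y_i$ is a proper prefix of $p_i$. By \eqref{eq:step}, the terms $S|_{y_i},S|_{p_iy_i},\dots,S|_{p_i^jy_i}=s$ have the same normal form. This proves (4).

Call a term \emph{tiled} if it arises from a subterm $\iota\ne x$ of $\tau_i$ that contains $x$ by replacing each $x$ with a term of normal form $u_i$. Such a term is sent to $\iota[u_i]$ by $N_i$. By (4), $t[u_i]=S|_{p_i}$ is tiled. Then $S$ is tiled as well, with the same $\iota$. An immediate subterm of a tiled term is $u_i$, or a ground subterm of $\tau_i$, or tiled. In the last case, the values of $N_i$ are related as in \eqref{eq:label}.

Put $L_i(\varepsilon)=N_i(S)$ and extend $L_i$ by \eqref{eq:label}. This fails only if some $L_i(q)|_d$ with $qd\in\Pi$ is undefined or does not contain $u_i$. A finite automaton of bounded size computes $L_i$ and checks membership in $\Pi$. So if there is a failure, there is one at a short word. But at short spine words the subterms of $S$ are large, hence tiled. Thus $L_i$ is total on $\Pi$.

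It follows that along any branch the subterms of $S$ remain tiled until $u_i$ is reached. This gives (1) and the first part of (3). The second part follows by prefixing $p_i$ to the branch, since $S|_{p_i}=t[u_i]$. Finally, $L_i(p_i)=N_i(t[u_i])=L_i(\varepsilon)$, which gives (2).
\end{proof}

We now compare two different tilings of $S$. Up to and including Lemma~\ref{lem:root}, we assume that $u=u_1$ has maximal size among the $u_i$ and that $v=u_2$ differs from $u$. We write $\tau=\tau_1$. Every branch meets both $u$ and $v$ in $S$, so $v$ is a proper subterm of $u$.

Through \eqref{eq:label}, the words of $P^*$ act on the finite sets $L_1(P^*)$ and $L_2(P^*)$. Choose a short $w_0\in P^*$ whose images $I_1,I_2$ in these two actions are both as small as possible. Put $H=P^*w_0$. By minimality, every word of $H$ has image $I_i$, and every word of $P^*$ acts injectively on $I_i$. Any $y\in\Pi$ extends to a word of $P^*$. Hence, for $w,w'\in H$ and $y\in\Pi$,
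\begin{equation}\label{eq:merge}
L_1(wy)=L_1(w'y)\iff L_1(w)=L_1(w').
\end{equation}

\begin{lemma}\label{lem:spine}
If $q\in H\Pi$ and $L_1(q)|_d$ contains $u$, then $qd\in\Pi$.
\end{lemma}
\begin{proof}
We first show that, for $w\in H$, $y\in\Pi$, and an argument index $d$ of $L_2(wy)$ with $yd\notin\Pi$,
\begin{equation}\label{eq:side}
L_2(wy)|_d=L_2(p_1wy)|_d.
\end{equation}
Labels are computed by finite automata, so we may take $w$ and $y$ to be short. The word $p_1w$ permutes $I_2$. For a bounded $N\ge1$, all the words $w_j=w(p_1w)^{Nj}$ with $j\geq1$ therefore act as $w$ does in the second action. Moreover, $w_{j+1}\in P^+w_j$. By \eqref{eq:step}, the size of $S|_{w_jyd}$ does not increase with $j$, and it drops whenever $t|_{w_jyd}$ contains $x$. Hence $t|_{w_jyd}$ is ground for some $j\le B+1$. Both sides of \eqref{eq:side} equal its normal form under $s\to v$.

Now suppose that $(q,d)$ is a counterexample with $L_1(q)$ of least size. We may take $q$ to be short. Put $q_k=p_1^kq$, and let $k$ be least such that $S|_{q_{k+1}}$ has size at most $|s|$. Then $\mu=t|_{q_k}$ satisfies $|\mu[s]|>|s|\ge|\mu[u]|$, so it is a pattern other than $x$. The immediate subterms of $\mu[u]$ and $\mu[v]$ are too small to contain $s$. Lemma~\ref{lem:labels} thus yields
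\[
L_1(q)=L_1(q_{k+1})=\mu[u],\qquad L_2(q_{k+1})=\mu[u],\qquad L_2(q_k)=\mu[v].
\]
By \eqref{eq:side}, $\mu|_d[v]=\mu|_d[u]$. So $\mu|_d$ is ground, and it contains $u$. Then $S|_{p_2q_k}=\mu[v]$ properly contains $u$, and $L_1(p_2q_k)=\mu[v]$. This makes $(p_2q_k,d)$ a smaller counterexample.
\end{proof}

We use Lemma~\ref{lem:spine} in two forms. Let $q\in H\Pi$. First, every occurrence of $u$ in $S$ below $q$ lies on the spine, and hence so does every $x$ of $t$ below $q$. Second, if $\iota=\abs_u(L_1(q))$, then the spine below $q$ consists of the positions on the infinite branches of $\iota\tau^\omega$.

\begin{lemma}[Commutation]\label{lem:root}
There is a pattern $\theta$ with $u=\theta[v]$ and $\theta\tau=\tau\theta$.
\end{lemma}
\begin{proof}
Let $z\in\Pi$ be a position of $x$ in $t$. A branch through $p_2z$ meets $u$ in $S$, and $S|_{p_2z}=v$. So there is a proper prefix $b$ of $z$ with $t|_b[v]=u$. We call $b$ the \emph{root} of $z$. It lies fewer than $|u|$ steps above $z$, and $L_1(p_2b)=s$.

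Suppose that $b\in H\Pi$. The pattern $t|_b$ does not contain $u$, so every branch through $b$ meets an $x$ of $t$. Conversely, every $x$ below $b$ is on the spine. Thus $t|_b$ arises from $u$ by abstracting the occurrences of $v$ on the spine below $b$. This spine equals the spine below $p_2b$, which consists of the infinite branches of $\tau^\omega$. Hence $t|_b$ is one and the same pattern $\theta\neq x$ for all such $z$. In particular, if $w\in H$ and $t|_w$ is a pattern larger than $u$, then $t|_w=\mu\theta$ for some $\mu$.

Let $w^*=p_1^kw_0$, where $k$ is least such that $t|_{w^*}$ contains $x$. Such a $k$ exists because $t$ is finite, and \eqref{eq:step} gives $S|_{w^*}=S|_{w_0}$. So $\theta$ is defined, and $t|_{w^*}=\mu\theta$ with $\mu$ large.

\proofcase{Case 1: $\theta$ is not a $1$-tile tree.}
Let $w\in H$ be such that $t|_w$ is larger than $u$. We claim that $t|_w$ cannot contain both $x$ and $u$. If it contains an $x$, with root $wy$, then $L_1(p_2wy)=s$, whereas $L_1(wy)=N_1(\theta[s])\ne s$. If it contains $u$ at $y$, then $y\in\Pi$ and $L_1(p_2wy)=s=L_1(wy)$. By \eqref{eq:merge}, these two situations exclude each other.

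By \eqref{eq:abs} and \eqref{eq:step}, for each such $w$ we therefore have
\[
S|_w=S|_{p_1w}\qquad\text{or}\qquad\abs_u(S|_w)=\abs_u(S|_{p_1w})\,\tau .
\]
We iterate this until the subterm of $S$ has size at most $|u||s|$. Starting from $w^*$ and from $p_2w^*$, respectively, we obtain
\[
\mu\theta\tau=\beta\tau^n\qquad\text{and}\qquad\mu=\beta'\tau^{n'},
\]
where $\beta,\beta'$ have bounded size and $n,n'$ are large. Thus $\beta'\tau^{n'}\theta=\beta\tau^{n-1}$. Both $\tau\theta$ and $\theta\tau$ are then suffixes of $\tau^n$ in the free monoid. They have the same length, so they are equal.

\proofcase{Case 2: $\theta$ is a $1$-tile tree.}
Call $q\in w_0\Pi$ a \emph{cut} if $L_1(q)=s$. Let $q$ be a short cut at least $|u|$ steps below $w_0$. As long as $t|_{p_1^kq}\ne x$, the term $S|_{p_1^{k+1}q}$ is again sent to $s$ by $N_1$, and so $p_1^{k+1}q\in\Pos(t)$. Hence $t|_{p_1^kq}=x$ for some $k=k(q)$. This $k$ is unique, as all later subterms are smaller than $s$. The root of this $x$ has the form $p_1^{k(q)}b(q)$, where $b(q)$ is a cut. Let $\delta(q)$ be the number of tiles of $\theta$ on the path from $b(q)$ to $q$.

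Let $q'$ be a cut that follows $q$, with no cut in between. For $k\le k(q')$ the word $p_1^kq'$ is a position of $t$, so $k(q')<k(q)$. Suppose that $b(q')$ is a prefix of $b(q)$. The term $S|_{p_1^kb(q')}$ equals $\theta[s]$ for $k=k(q')$. By \eqref{eq:step} it is strictly smaller for $k=k(q)$, and yet it then contains $\theta[s]$. This is impossible. So $b(q')$ is strictly below $b(q)$, which means that $\delta(q')\le\delta(q)$.

Let $c$ be the least number of tiles above an $x$ of $\theta$. In a sufficiently deep copy of $\theta$, pick a cut $q$ with $\delta(q)=c$. Pick a short cut $q''$ at least $|u|$ steps below $q$. All occurrences of $x$ in the copy of $\theta$ at $b(q'')$ correspond to cuts below $q$, so they have $\delta\le c$. Therefore $\theta=\tau^c$.
\end{proof}

\begin{example}
Let $\rho=f(x,x)$. The equation
\[
F(\rho^2[a])\unif f\bigl(F(\rho[a]),f(F(a),F(a))\bigr)
\]
has the solutions $\rho^n$. Here $u=\rho[a]$, $v=a$, and $\tau=\theta=\rho$.
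\end{example}

We can now describe $t$. The \emph{skeleton} $\bar t$ is obtained from $t$ by replacing the subterms at side positions with a new constant. The pattern $\bar C$ is obtained from $C$ in the same way, with $x$ in every hole.

\begin{lemma}[Structure]\label{lem:flat}
If the $u_i$ are not all equal, then $t=\alpha\tau^n$ with $\alpha$ and $\tau\neq x$ of bounded size. If they are all equal, then $\bar t=\bar C^n\alpha$ with $\alpha$ of bounded size.
\end{lemma}
\begin{proof}
Let $u=u_1$ be a largest and $e$ a smallest term among the $u_i$, and let $\tau=\tau_1$. If all $u_i$ are equal, put $\rho=\tau$. Otherwise, let $\rho$ be the primitive root of $\tau$. By Lemma~\ref{lem:root}, applied to each $u_i\ne u$, there are $d_i\ge1$ with $s=\rho^{d_i}[u_i]$. Each $u_i$ is then of the form $\rho^j[e]$.

Call a position $q$ of $S$ \emph{marked} if $S|_q$ has normal form $e$ under the rule $\rho[e]\to e$. For $q\in\Pos(t)$, \eqref{eq:step} shows that $q$ is marked if and only if $p_iq$ is. For a branch $\pi$, let $m(\pi)$ be the number of its marked prefixes. Let $c_i$ be the number of marked proper prefixes of $p_i$.

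If $\pi$ meets an $x$ of $t$, then the label $L_1$ there is $s$, so $\pi$ continues along an infinite branch of $\tau^\omega=\rho^\omega$. On such a path in $s$ or $u_i$, the subterms with normal form $e$ are exactly those of the form $\rho^j[e]$. There are $d_i$ more of them in $s$ than in $u_i$. Hence
\[
m(p_i\pi)=\begin{cases}m(\pi)+c_i-d_i&\text{if $\pi$ meets an $x$ of $t$,}\\ m(\pi)+c_i&\text{otherwise.}\end{cases}
\]
Taking $\pi=p_i^\omega$ and using Lemma~\ref{lem:loop}, we find $c_i=d_i$. So $m(p_i\pi)\ge m(\pi)$, with equality exactly when $\pi$ meets an $x$. If some branch met no $x$, then neither would $w^\omega$, where $w\in P^+$ is a sufficiently long prefix of that branch. Prefixing the factors of $w$ one at a time would give $m(w^\omega)>m(w^\omega)$. Thus every branch meets an $x$ of $t$. Moreover $m$ is constant, since it is invariant under prefixing and depends only on the first $|S|$ factors of a branch.

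\proofcase{The $u_i$ are not all equal.}
The position $y_1$ of Lemma~\ref{lem:labels}(4) is marked, and therefore so is $w_0y_1$. It follows that the subterm $\abs_u(L_1(w_0y_1))$ of $\tau$ is a power of $\rho$. By Lemma~\ref{lem:spine}, the spine below $w_0y_1$ consists of all infinite branches of $\tau^\omega$. This is also the spine below $y_1$. By Lemma~\ref{lem:labels}(4), every occurrence of $u$ in $S|_{y_1}$ is then on the spine. The same holds for its subterm $S|_{p_1}=t[u]$. But every subterm of $t$ on the spine contains $x$. Hence $t$ does not contain $u$, and Lemma~\ref{lem:loop}(2) applies.

\proofcase{The $u_i$ are all equal.}
All the maps $L_i$ coincide, so $L_1(pq)=L_1(q)$ for every $p\in P$. In particular, the function symbols on the spine of $t$ repeat those of $C$. A spine position of $t$ is marked exactly when its label is $s$. Each $p_i$ has exactly one marked proper prefix, since $c_i=d_i=1$. Let $A$ be the set of these prefixes. On each branch, the $x$ of $t$ is at the last marked position but one. As $m$ is constant, the positions of $x$ on the spine form the set $P^{m-2}A$. This is the assertion.
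\end{proof}

\section{Decidability of Unary SOGU}\label{sec:decidable}

Only one kind of problem may still have large solutions that are not periodic, namely the kind in Example~\ref{ex:sides}. We shorten such solutions by pumping.

\begin{lemma}\label{lem:pump}
Suppose that every equation of $\U$ is simple and has the form
\[
F(s)\unif C[F(u),\dots,F(u)],
\]
with at least one hole and with $s$ and $u$ ground. If a pattern solves $\U$, then so does a pattern of bounded size.
\end{lemma}
\begin{proof}
Let $t$ be a large solution. By Observation~\ref{obs:size}, a short word belongs to the spine of an equation exactly when $t$ has a large subterm there. The spines are recognized by automata of bounded size, so all equations have the same spine. By Lemmas~\ref{lem:flat} and~\ref{lem:free}, the patterns $\bar C$ of the equations are powers of one pattern $\sigma$, and $\bar t=\sigma^n\alpha$ with $\alpha$ of bounded size and $n$ large.

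Let $R$ be the set of positions of $x$ in $\sigma$. The holes of each equation form a set $R^i$. Choose a bounded $\ell$ with $\ell\geq i+\hgt(\alpha)$ for all these $i$. Every side position is uniquely of the form $wz$, where $w\in R^*$ and $z$ has no prefix in $R$. Write $\|w\|$ for the number of factors of $w$.

Consider any pattern $t'$ with skeleton $\sigma^{n'}\alpha$, where $n'\ge\ell$. The conditions that an equation imposes along the spine do not depend on $n'$, and they hold because they hold for $t$. So $t'$ solves the equation with holes $R^i$ if and only if, for all its side positions $wz$,
\begin{enumerate}
\item[(a)] $t'|_{wz}[s]=C|_{wz}$ if $\|w\|<i$, and
\item[(b)] $t'|_{wz}[u]=t'[s]|_{pwz}$ for all $p\in R^i$.
\end{enumerate}
The right side of (b) is $t'|_{pwz}[s]$ if $pwz\in\Pos(t')$, and is a subterm of $s$ otherwise. The second case requires $\|pw\|\geq n'$. Whether it occurs, and which subterm is meant, depend only on the part of $pwz$ after the first $n'$ factors. This part involves at most the last $\ell$ factors of $pw$.

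Fix $h\in R$. Let $\Lambda_j$ be the family of the terms $t|_{h^jyz}$, indexed by $y\in R^\ell$ and by $z$ as above. These terms have bounded size. Since $n$ is large, there are bounded numbers $k'>k\ge\ell$ with $\Lambda_{k+j}=\Lambda_{k'+j}$ for $0\le j\le\ell$. Define $\phi(w)=w$ for $\|w\|\le\ell$. For $y\in R^\ell$, define
\[
\phi(w'y)=\begin{cases}h^{\|w'\|}y&\text{if }\|w'\|\le k,\\ h^{\|w'\|+k'-k}y&\text{otherwise.}\end{cases}
\]
Let $t'$ have the skeleton $\sigma^{n-(k'-k)}\alpha$ and the side subterms $t'|_{wz}=t|_{\phi(w)z}$.

Condition (a) is inherited from $t$. Consider (b) with $pwz\in\Pos(t')$. We have $\phi(pw)=p'\phi(w)$ for some $p'\in R^i$, except when $\|w\|\le k+\ell<\|pw\|$. In the exceptional case, $t|_{\phi(pw)z}=t|_{h^i\phi(w)z}$ by the choice of $k$ and $k'$. Either way, (b) for $t'$ is an instance of (b) for $t$. The same is true if $pwz\notin\Pos(t')$, because near the leaves $\phi$ preserves both the last $\ell$ factors and the distance to the last copy of $\sigma$.

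So $t'$ is a solution with a smaller exponent. We repeat the construction until the solution is no longer large.
\end{proof}

\begin{theorem}\label{thm:unary}
From a $1$-SOGU problem one can compute a number $K$ such that the problem, if unifiable, has a solution with at most $K$ occurrences of $x$. Consequently, $1$-SOGU is decidable.
\end{theorem}
\begin{proof}
We may assume that a pattern $t$ solves the problem and that all equations are simple. If no equation is left, $x$ is a solution. If some equation has no hole, then $|t|$ is bounded. If Lemma~\ref{lem:pump} applies, there is a solution of bounded size.

Otherwise, some equation has $F$ in its argument $s$, or has ground arguments with the $u_i$ not all equal, or has $s$ ground and $F$ in some $u_i$. In the last case $|t|<|s|$ by Lemma~\ref{lem:loop}(1). In the first two cases, Lemmas~\ref{lem:nested} and~\ref{lem:flat} show that $t$ has boundedly many occurrences of $x$, or that $t=\alpha\tau^n$ for one of boundedly many pairs $(\alpha,\tau)$. By Lemma~\ref{lem:family}, we can then take $n$ to be bounded. This yields $K$, and Theorem~\ref{thm:bounded} gives decidability.
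\end{proof}

\section{Undecidability with Three Occurrences}\label{sec:undecidable}

We now allow arbitrary arity. Let the signature contain a binary symbol $f$ and a constant $a$. In this section the two arguments of $f$ are numbered $0$ and $1$.

\begin{definition}[Dominoes]
A \emph{domino} is a quadruple $(u,v,l,r)$ of colours. Let $\D$ be a finite non-empty set of dominoes. A \emph{$\D$-colouring of order $m\ge0$} is a map $\chi$ from $\{0,1\}^{m+1}$ to colours such that
\[
\bigl(\chi(0w),\chi(1w),\chi(w0),\chi(w1)\bigr)\in\D\qquad\text{for all }w\in\{0,1\}^m.
\]
\end{definition}

Thus $\chi$ colours the edges of a de Bruijn graph, and a domino lists the two edges entering a vertex and the two edges leaving it. We identify the colours with distinct ground terms over $f$ and $a$, all with the same number $\ell$ of leaves. If the dominoes are $(u_i,v_i,l_i,r_i)$ for $1\le i\le n$, we form the equation
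\begin{equation}\label{eq:three}
F\bigl(f(l_1,r_1),\dots,f(l_n,r_n)\bigr)\unif f\bigl(F(u_1,\dots,u_n),F(v_1,\dots,v_n)\bigr).
\end{equation}

\begin{example}
Take two constants $a,b$ as colours, and the dominoes $(a,a,a,b)$ and $(b,a,a,a)$. The equation is
\[
F(f(a,b),f(a,a))\unif f(F(a,b),F(a,a)).
\]
Neither projection solves it, but $f(x_1,x_2)$ does. This solution corresponds to the colouring of order $1$ in which only $01$ has colour $b$.
\end{example}

The next proof begins with the occurrence counting of Cerna and Parsert~\cite{CP26}. Here it serves only to fix the shape of a solution.

\begin{lemma}\label{lem:domino}
Equation \eqref{eq:three} is unifiable if and only if there is a $\D$-colouring of some order.
\end{lemma}
\begin{proof}
Let $t$ be a solution with $k$ variable leaves and $c$ constant leaves. Counting the leaves on both sides gives $2\ell k+c=2(\ell k+c)$, so $c=0$. A symbol $g\ne f$ of positive arity occurs twice as often on the right as on the left, so it does not occur at all. Hence $t$ is built from $f$ and variables.

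Let $Y$ be the set of leaf positions of $t$. The subterms with exactly $\ell$ leaves are at the positions $Y\{0,1\}$ on the left and $\{0,1\}Y$ on the right. These sets are therefore equal. Choose $y\in Y$, say of length $m$. Then $y\{0,1\}^m\subseteq Y\{0,1\}^m=\{0,1\}^mY$, so $\{0,1\}^m\subseteq Y$. Thus $t$ is a complete binary tree of height $m$.

Now take any such tree, with the variable $x_{i(w)}$ at the leaf $w$. Both sides of \eqref{eq:three} become complete binary trees with colours at depth $m+1$. The left side has $l_{i(w)}$ at $w0$ and $r_{i(w)}$ at $w1$. The right side has $u_{i(w)}$ at $0w$ and $v_{i(w)}$ at $1w$. They are equal exactly when there is a colouring that uses the domino $i(w)$ at each $w$.
\end{proof}

\begin{definition}[Queue machines]
A \emph{queue machine} has a finite set $Q$ of states, a state $q_0\in Q$, and a partial map $\Delta\colon Q\times\{0,1\}\to Q\times\{0,1\}$. If $\Delta(q,i)=(q',j)$, then the machine moves from $(q,iw)$ to $(q',wj)$. It \emph{survives at $m$} if its run from $(q_0,0^m1)$ is infinite.
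\end{definition}

The following is the usual simulation of a tape by a queue.

\begin{lemma}\label{lem:queue}
It is undecidable whether a queue machine survives at some $m$.
\end{lemma}
\begin{proof}
Let $M$ be a deterministic Turing machine with a one-way infinite tape. We assume that it never moves off the left end and that it idles forever once it has halted. It is undecidable whether $M$, started on a blank tape, visits only finitely many cells. Indeed, a machine equipped with a step counter does so exactly when it halts.

Let $\Gamma$ consist of a separator $\#$ and all cell contents, that is, tape symbols with or without a state. Write $\square$ for a blank cell and $h$ for a blank cell carrying the initial state. Let $\varphi\colon\Gamma^3\to\Gamma$ give the next content of the middle one of three adjacent cells. It leaves $\#$ unchanged, except that it is undefined when the head moves onto $\#$. Encode $\Gamma$ by blocks of $b$ bits.

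The queue machine first reads its input up to and including the first $1$. Meanwhile it writes the encoding of $\#h\square\square\cdots$. It stops unless this phase takes $bN$ steps with $N\ge2$. The queue now holds blocks $Z_0\cdots Z_{N-1}=\#h\square^{N-2}$. From then on the machine remembers the last three blocks read. While reading $Z_j$ it writes
\[
Z_{j+N}=\varphi(Z_{j-3},Z_{j-2},Z_{j-1}),\qquad\text{where }Z_{-3}=Z_{-2}=Z_{-1}=\square,
\]
and it stops if this is undefined. We get $Z_N=Z_{N+1}=\square$ and $Z_{j+N+2}=\varphi(Z_{j-1},Z_j,Z_{j+1})$ for $j\ge0$. The sequence of blocks therefore lists the successive configurations of $M$ on $N+1$ cells, separated by $\#$. It is infinite exactly when $M$ never leaves these cells.
\end{proof}

Dominoes can express that a set of configurations is closed under moves. They must also force this set to contain the initial configuration. For that we use the loop of the de Bruijn graph at $0^m$.

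\begin{lemma}\label{lem:invariant}
From a queue machine one can compute a set $\D$ such that, for all $m$, the machine survives at $m$ if and only if there is a $\D$-colouring of order $m$.
\end{lemma}
\begin{proof}
A colour consists of a bit and a set of states. Let $\D$ be the set of all quadruples $(c_0,c_1,c'_0,c'_1)$ such that:
\begin{enumerate}
\item[(a)] if $c_0$ and $c'_0$ have the same bit, then $q_0$ belongs to $c'_1$;
\item[(b)] if $q$ belongs to $c_i$, then $\Delta(q,i)$ is defined, say as $(q',j)$, and $q'$ belongs to $c'_j$.
\end{enumerate}
This set is non-empty, as one sees by taking empty sets of states and different bits.

\proofcase{$\Longleftarrow$:}
At $w=0^m$ we have $0w=w0$. By (a), $q_0$ belongs to $\chi(0^m1)$. By (b), whenever $q$ belongs to $\chi(e)$, the configuration $(q,e)$ has a successor with the same property. So the run is infinite.

\proofcase{$\Longrightarrow$:}
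Let $\chi(e)$ contain the states $q$ for which $(q,e)$ occurs in the run. Let its bit be the parity of the number of trailing zeros of $e$. Then (b) holds everywhere, and (a) holds at $w=0^m$. For any other $w$, the word $w0$ has exactly one more trailing zero than $0w$, so (a) is vacuous.
\end{proof}

\begin{theorem}\label{thm:three}
Over any signature with a binary symbol $f$ and a constant, it is undecidable whether an equation $F(\overline s)\unif f(F(\overline u),F(\overline v))$ with ground arguments is unifiable.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:domino}, \ref{lem:queue} and~\ref{lem:invariant}.
\end{proof}

No occurrence can be saved. This is essentially due to Levy~\cite{Levy98}, and we include the argument for completeness.

\begin{proposition}\label{prop:two}
Second-order unification is decidable for problems with at most two variable occurrences in total.
\end{proposition}
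\begin{proof}
If no function variable is repeated, apply~\cite{Dowek}. Otherwise there is a single variable $F$. Decompose the equations between terms headed by function symbols. If an equation now has an $F$-headed side and a ground side, only finitely many solutions need to be tried. What remains is one equation $F(\overline s)\unif C[F(\overline u)]$ with ground arguments. If $C$ is just a hole, any constant is a solution. So let the hole be at $p$, with $h=|p|\ge1$.

A \emph{layer} of a term is a function symbol on the path $p^\omega$ together with its arguments off that path. As in Lemma~\ref{lem:loop}, a solution $t$ consists of $N$ layers followed by a variable $x_i$, for some $N$. The equation says that $t[\overline s]$ consists of layers $S_0,\dots,S_{N+h-1}$ followed by $u_i$, subject to three conditions. The first $h$ layers form $C$. The last $h$ layers, followed by $u_i$, form $s_i$. For $j<N$, the layers $S_j$ and $S_{j+h}$ are the instances by $\overline s$ and $\overline u$ of one layer of $t$.

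The third condition means that $S_{j+h}$ arises from $S_j$ by applying the ground rules $s_k\to u_k$ at zero or more disjoint places in the arguments. Idle steps are allowed, so derivations can be padded to a common length. It thus suffices to try every $i$ and every residue of $N$ modulo $h$. For each choice we check that $s_i$ splits as required, and that each of its $h$ layers is reachable from the corresponding layer of $C$. Reachability in ground rewrite systems is decidable~\cite{DT90}.
\end{proof}

Associativity lowers this threshold by one. The proof adapts Claus's encoding of word rewriting in the Post correspondence problem~\cite{Claus80}.

\begin{proposition}\label{prop:assoc}
Over a signature consisting of an associative symbol and sufficiently many constants, $3$-SOGU modulo associativity is undecidable for one equation with two occurrences of $F$.
\end{proposition}
\begin{proof}
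It is undecidable whether a word $w$ rewrites to a word $w'$ by three given rules $l_i\to r_i$~\cite{MS05}. By inserting a fresh letter before, between and after the letters of each word, we may assume that all these words are non-empty. Write the associative symbol as concatenation, let $\#$ be a new letter, and consider
\[
w\,\#\,F(r_1,r_2,r_3)\unif F(l_1,l_2,l_3)\,\#\,w'.
\]
A word $t_1\#\cdots\#t_k$, with all $t_j$ free of $\#$, is a solution exactly when $w=t_1[\overline l]$, $t_j[\overline r]=t_{j+1}[\overline l]$ for $j<k$, and $t_k[\overline r]=w'$. Such words exist exactly when $w$ rewrites to $w'$.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

Whether first-order variables matter depends on the arity of the function variable. With one argument they separate a decidable problem from an undecidable one. With arbitrarily many arguments they are superfluous, as are nesting and associativity, and three occurrences of the variable suffice for undecidability. This number is optimal.

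The arity in Theorem~\ref{thm:three} grows with the simulated machine, so our results do not locate the least arity at which SOGU becomes undecidable. The proof of Theorem~\ref{thm:unary} already breaks down for two arguments, because a solution can then choose between two tiles and the labels are no longer deterministic. We have also not determined the complexity of the unary case, or the decidability of the associative problem for arities one and two.

\end{document}
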